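# Model-independent bounds on the form factors of $B_s\to\ell^+\ell^-\gamma$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two-sided bounds on the dominant $B_s\to\gamma$ form factors at large photon energy, where no lattice results exist. Analyticity and positivity confine each form factor to an interval whose width is fixed by the strange-quark vacuum polarization and an inclusive sum rule. Its center follows from the $\phi$ pole and a local operator product expansion, which we evaluate at one loop. No quark model, distribution amplitude or continuum threshold enters. We find $0.101(19)\le F_{TV}(0)\le0.156(15)$, and $0.128(23)\le (F_V+F_A)/2\le0.168(16)$ at $q^2=8.6$ GeV$^2$. We compare with other approaches and give the resulting limits on partial branching fractions.

## I. Introduction

The decays $B_s\to\ell^+\ell^-\gamma$ probe the $b\to s\ell^+\ell^-$ transition without helicity suppression, and LHCb has begun to search for them in bins of the dilepton mass squared $q^2$ [1]. Their main hadronic input is the set of form factors $F_V$, $F_A$, $F_{TV}$ and $F_{TA}$.

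Dubnička *et al.* [2] computed these form factors over the whole kinematical range in the covariant confined quark model, with an estimated uncertainty of 20–30%. Another quark-model calculation was given in Ref. [3]. Lattice QCD has since determined them for $q^2>17.3$ GeV$^2$ [4]. At smaller $q^2$, the best results come from two methods:

- Light-cone sum rules are known at next-to-leading order [5]. They use photon distribution amplitudes and replace the excited states by a perturbative continuum above an adjusted threshold. Their results disagree with the lattice [4].
- QCD factorization is known at the same order [6]. Its leading term is proportional to $1/\lambda_{B_s}$, for which sum rules give $\lambda_{B_s}=438\pm150$ MeV [7]; see Ref. [8] for indirect extractions. It also contains a soft power correction that has to be modeled [9].

Recent proposals reduce the soft correction by making the photon spacelike [10], but the decay involves a real photon. The usual unitarity bounds [11] do not help, because the state $B_s\gamma$ contributes to a two-point function only at order $\alpha_{\rm em}$. To our knowledge, the form factors below the charmonium resonances have never been constrained without a hadronic model.

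In this paper we obtain such a constraint. We write a dispersion relation in the photon virtuality, as in Ref. [9], but we bound the contribution of the excited states instead of modeling it. The bound is the product of two calculable norms. Charge conjugation halves one of them.

Several ingredients have precedents. The Schwarz inequality was applied to vertex functions in Ref. [12], and inclusive sum rules were used to bound $B\to\pi,\rho,K^*$ form factors in Ref. [13]. Short-distance moments of the $B$-meson distribution amplitude were found in Refs. [14,15]. The weighted contour integrals are those familiar from $\tau$ decay [16]. Their combination into a bound on a real-photon amplitude is new.

Section II derives the inequality, and Sec. III evaluates the two norms. The short-distance matrix elements are calculated in Sec. IV. Section V relates the form factors to the decay rate. Numerical results and comparisons are given in Sec. VI, and conclusions in Sec. VII.

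## II. Dispersive bound on the form factors

We use the form factors of Ref. [2], with the real photon emitted from a quark line, and define

$$F_{L,R}=\tfrac12(F_V\pm F_A),\qquad F_T=\tfrac12(F_{TV}+F_{TA}).\tag{1}$$

The two differences are power suppressed at large photon energy. We shall bound $F_X$ for $X=L,T$. At $q^2=0$ one has $F_{TV}=F_{TA}=F_T$.

Let $M$, $f$ and $p=Mv$ be the mass, decay constant and momentum of the $\bar B_s$, taken at rest. With $n,\bar n=(1,0,0,\pm1)$ we write $k^+=\bar n\cdot k$ and $k^-=n\cdot k$. The photon momentum is varied along the line

$$k^+=xM,\qquad k^-=\omega,\qquad k_\perp=0,\qquad s\equiv k^2=k^+\omega .$$

The real photon corresponds to $\omega=0$. There $x=2E_\gamma/M$ and $q^2=\bar xM^2$, with $q=p-k$ and $\bar x=1-x$.

For a real transverse polarization $\epsilon$, introduce

$$j=\bar s\not\!\epsilon\, s,\qquad J_X=\bar s\,\Gamma_Xb,\qquad \Gamma_L=\tfrac12\not\!\epsilon\gamma_5\not\!\bar n\not\!n,\qquad \Gamma_T=\not\!\epsilon\gamma_5\not\!\bar n .\tag{2}$$

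The matrix $\Gamma_L$ is the sum of a transverse axial and a transverse vector matrix. The corresponding tensor combination is $\Gamma_L\!\not\!q=q^-\Gamma_T$. Hence $\langle\gamma|J_X|\bar B_s\rangle=e\,k^+F_X$, up to a constant phase. Define

$$G_X(\omega)=i\int d^4y\,e^{iky}\langle0|T\,j(y)J_X(0)|\bar B_s\rangle ,\tag{3}$$

with the phase chosen so that $G_L\simeq-fM/\omega$ at tree level. Both valence quarks have charge $-1/3$, so

$$3k^+F_X=G_X(0)+G_X^b ,\tag{4}$$

where $G_X^b$ describes emission from the $b$ quark. As in Ref. [4], we neglect emission from $u$, $d$ and $c$ sea quarks.

By causality, time ordering in Eq. (3) may be replaced by ordering in $y^+$, up to a polynomial in $\omega$. Now insert intermediate states.

- For $y^+>0$ they are flavorless and have $p_n^+=k^+$. They produce a cut at $\omega>0$, separated from the origin by the hadronic mass gap.
- For $y^+<0$ they carry the flavor of the $\bar B_s$ and have $p_n^+=\bar xM$. Their singularities require $\bar xM(M-\omega)\ge M^2$, that is, $\omega\le-xM/\bar x$.

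Therefore only the right-hand cut enters a disk $|\omega|\le\Omega$ with $\Omega<xM/\bar x$. On this cut $k$ is real, and we can define

$$
\begin{aligned}
\varrho_X(s)&=\textstyle\sum_n(2\pi)^3\delta^4(k-p_n)\,\langle0|j|n\rangle\langle n|J_X|\bar B_s\rangle,\\
s\rho(s)&=\textstyle\sum_n(2\pi)^3\delta^4(k-p_n)\,|\langle0|j|n\rangle|^2,\\
W_X(s)&=\textstyle\sum_n(2\pi)^3\delta^4(k-p_n)\,|\langle n|J_X|\bar B_s\rangle|^2 .
\end{aligned}\tag{5}
$$

The discontinuity of $G_X$ is $2\pi i\varrho_X$. Put $u=\omega/\Omega$ and $s_0=k^+\Omega$. For any real polynomial $w(u)$ with $w(0)=1$, Cauchy's theorem gives

$$G_X(0)=\mathcal C_X+\int_0^{s_0}\frac{ds}{s}\,w\,\varrho_X,\qquad \mathcal C_X=\frac1{2\pi i}\oint_{|\omega|=\Omega}\frac{d\omega}{\omega}\,w\,G_X .\tag{6}$$

The states $n$ can be chosen as eigenstates of charge conjugation $\mathsf C$, and $j$ couples the vacuum only to the odd ones. Let $W_X^-$ be their contribution to $W_X$. The Schwarz inequality for the sums in Eq. (5) then reads

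$$|\varrho_X|^2\le s\rho\,W_X^- .$$

It remains true if the same state is omitted from all three sums. We omit the $\phi$ meson, treated as narrow, and mark the remaining sums with a prime. Its contribution is $\varrho_X=f_\phi m_\phi H_X\,\delta(s-m_\phi^2)$, where $H_X=\langle\phi|J_X|\bar B_s\rangle$. A second use of the Schwarz inequality, now for the integral in Eq. (6), gives the main result:

$$\boxed{\ \big|\,3k^+F_X-\bar G_X\,\big|\le\sqrt{N_\gamma N_B}\ }\tag{7}$$

with

$$\bar G_X=\mathcal C_X+w\Big(\frac{m_\phi^2}{s_0}\Big)\frac{f_\phi}{m_\phi}H_X+G_X^b,\qquad N_\gamma=\int_0^{s_0}\frac{ds}{s}\,w^2\rho',\qquad N_B=\int_0^{s_0}ds\,W_X^--H_X^2 .$$

No expansion has been made. One may also leave the $\phi$ inside the norms, by setting $H_X=0$ and replacing $\rho'$ by $\rho$. That version needs neither the narrow-width approximation nor any $B_s\to\phi$ input.

In terms of the standard $B_s\to\phi$ form factors,

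$$H_L=(M+m_\phi)A_1+\frac{M(k^+-\omega_\phi)}{M+m_\phi}V,\qquad H_T=\frac{M(k^+-\omega_\phi)T_1+(M^2-m_\phi^2)T_2}{M-\omega_\phi}.\tag{8}$$

Here $\omega_\phi=m_\phi^2/k^+$, and the form factors are taken at $q_\phi^2=\bar xM(M-\omega_\phi)$. Their sign relative to $f$ and $f_\phi$ is the usual positive one.

Below we use

$$w=(1-u)(1-cu),\qquad\Omega=2\ {\rm GeV}.$$

The zero at $u=1$ suppresses the part of the contour closest to the cut. Every real $c$ gives a valid bound.

## III. Electromagnetic and weak spectral functions

### A. The photon norm

The function $\rho$ is the spectral function of the strange vacuum polarization. Its connected lattice moments are [17]

$$\int ds\,\rho/s^2=0.0662(8)\ {\rm GeV}^{-2},\qquad \int ds\,\rho/s^3=0.0526(11)\ {\rm GeV}^{-4}.$$

Above $s_p=4$ GeV$^2$ we use the perturbative value $\rho=1.09/4\pi^2=0.0276$. Subtracting this tail and the $\phi$ pole, with $f_\phi=0.227(3)$ GeV, leaves

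$$\Pi_j'=\int_0^{s_p}\frac{ds\,\rho'}{s^{j+1}},\qquad \Pi_1'=0.0116(15)\ {\rm GeV}^{-2},\qquad\Pi_2'=0.0058(16)\ {\rm GeV}^{-4}.\tag{9}$$

Positivity then implies, whatever the shape of $\rho'$ below $s_p$,

$$N_\gamma\le\min_{j=1,2}\Big[\Pi_j'\max_{s\le s_p}s^jw^2\Big]+0.0276\int_{s_p}^{s_0}\frac{ds}{s}\,w^2 .\tag{10}$$

### B. The inclusive norm

The integral of $W_X$ is an inclusive $b\to s$ rate. At $x=1$ our value of $\Omega$ corresponds to the cut $E_\gamma>1.68$ GeV in $B\to X_s\gamma$, so the heavy-quark expansion applies. The tree-level trace is $4Mk^+$ for both currents, and we write

$$\int_0^{s_0}ds\,W_X=4Mk^+\eta_X .\tag{11}$$

To find the one-loop correction, define

$$a=\frac{\alpha_sC_F}{4\pi},\qquad\bar\Lambda=M-m_b,\qquad z=\frac{k^+-\bar\Lambda}{m_b},\qquad y=\frac{\Omega-\bar\Lambda}{k^+-\bar\Lambda}.$$

Let the gluon carry a fraction $\xi$ of the plus momentum of the $sg$ pair, and put $P=y\bar\xi/(\xi+y\bar\xi)$.

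In the gauge $A^+=0$, emission from the $s$ quark has relative amplitude $1$ or $\bar\xi$, depending on the gluon helicity. Emission from the $b$ quark has amplitude $-P$. For one helicity it also has a magnetic term $\pm z\xi P$ and a spin-flip term. Squaring gives $d\eta_X/d\ln y=2a\,r_X$, with

$$
\begin{aligned}
r_T&=\int_0^1\frac{d\xi}{\xi}\Big[(P-\bar\xi)^2+(1-P+z\xi P)^2+z^2\xi^2P(1-P)\Big],\\
r_L&=\int_0^1\frac{d\xi}{\xi}\Big[(P+z\xi P-\bar\xi)^2+(1-P)^2+\frac{z^2\xi^2P^3}{1-P}\Big].
\end{aligned}\tag{12}
$$

At $z=1$, $r_T$ reproduces the known $b\to sg\gamma$ spectrum of the dipole operator [18]. The integration constant is fixed by the known limit $y\to0$ [19]. The result is

$$\eta_X=1+a\Big[-2\ln^2y-7\ln y-6\ln z-1-\frac{4\pi^2}3+2\gamma_{0X}(z)+2\Delta_X\Big].\tag{13}$$

The function $\gamma_{0X}$ is given in Eq. (22), and

$$\Delta_T=D_0+2zD_1+z^2D_2,\qquad\Delta_L=D_0+2z(D_2-D_1)+z^2D_3,$$

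$$D_0=\frac{\pi^2}3-2{\rm Li}_2(\bar y)-\frac{4y\ln y}{\bar y},\qquad D_1=-\frac{y\ln y}{\bar y^2}-\frac y{\bar y},$$

$$D_2=\frac{y^2\ln y}{2\bar y^2}+\frac y{2\bar y},\qquad D_3=-\frac{y^2\ln y}{2\bar y^2}-\frac{y^2}{2\bar y}.$$

Numerically, $\eta_X=0.87$–$0.92$ for $x\ge0.7$.

We now project onto odd states. One has $W_X^-=(W_X-W_X^{\mathsf C})/2$, where

$$W_X^{\mathsf C}=\frac1{2\pi}\int d^4y\,e^{iky}\,\langle B_s|(\mathsf CJ_X^\dagger\mathsf C)(y)\,J_X(0)|\bar B_s\rangle .\tag{14}$$

Both currents in Eq. (14) have the flavor structure $\bar sb$. This is a $\Delta B=2$ matrix element, as in the analogous expression for $\Delta\Gamma_s$ [20]. Its expansion starts with four-quark operators and requires a hard gluon. Relative to Eq. (11) it is of order $\pi\alpha_sf^2M/(k^+)^3$, which is below 1% for $x\ge0.7$. The odd states therefore carry half of the sum rule.

This expansion requires $k^+/2$ to be well above the spectator momentum, which fails at $x=0.4$. There we use only $W_X^-\le W_X$. We take

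$$N_B=2Mk^+-H_X^2\quad(x\ge0.7),\qquad N_B=4Mk^+-H_X^2\quad(x=0.4).\tag{15}$$

For $x\ge0.7$ we have replaced $\eta_X$ by 1, which weakens the bound and leaves room for omitted corrections.

## IV. Short-distance matrix elements

On the circle $|\omega|=\Omega$ both light-cone components of $k$ are large compared with $\Lambda_{\rm QCD}$. We therefore evaluate $\mathcal C_X$ with the local operator product expansion.

### A. Tree level

Operators containing the gluon field strength first appear at dimension five. When they are dropped, the equations of motion fix all local matrix elements in terms of $f$ and the masses [21]. These matrix elements are generated by the projector

$$(\not\!v+\kappa)\gamma_5(\not\!l-m_s),\qquad\kappa=\frac{m_b-m_s}M,\qquad l^2=m_s^2,\qquad(p-l)^2=m_b^2,$$

averaged over the direction of $\vec l$ and normalized to $f$. This is only a way to organize the expansion and assumes no wave function.

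Emission from the $s$ and $b$ lines gives, respectively,

$$\frac{\not\!\epsilon\not\!k-2\epsilon\cdot l}{2k\cdot l-k^2}\,\Gamma_X,\qquad\Gamma_X\,\frac{\not\!\epsilon\not\!k-2\epsilon\cdot l}{2k\cdot(p-l)} .$$

Taking the traces, with $\mathcal N=fM/(\kappa l^0+m_s)$, we obtain

$$G_X^{\rm tree}=\mathcal N\Big\langle\frac{p_X(k^+l^--l_\perp^2)+p_X'm_sk^+}{k^+l^--\omega(k^+-l^+)}\Big\rangle=-fM\Big(\frac{Z_{0X}}\omega+\frac{Z_{1X}}{\omega^2}+\dots\Big),\tag{16}$$

$$G_L^b=-\mathcal N\Big\langle\frac{\kappa\,l_\perp^2}{k^+(M-l^-)}\Big\rangle,\qquad G_T^b=\mathcal N\Big\langle\frac{k^+(l^++\kappa m_s)-l_\perp^2}{k^+(M-l^-)}\Big\rangle .\tag{17}$$

Here $(p_L,p_L')=(\kappa,1)$ and $(p_T,p_T')=(1,\kappa)$. Since $w$ is quadratic, only $Z_0$ and $Z_1$ contribute to $\mathcal C_X$. The inverse moment $\lambda_{B_s}$ does not occur.

### B. One-loop correction

With $\mathcal L=\ln(-k^+/\omega)$ and $\bar\omega=(4\bar\Lambda-m_s)/3$, we write

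$$G_X=G_X^{\rm tree}-a\,fM\Big[\frac{\delta_X}{\omega}+\frac{\bar\omega\,\delta_X'}{\omega^2}\Big].\tag{18}$$

The ratio $\Omega/k^+$ is not small, so we calculate $\delta_X$ exactly in $\omega/k^+$ and $\omega/m_b$. The vector and axial currents have also been treated in this kinematics in Ref. [22]; the derivation below is independent.

Set the spectator momentum to zero. In this subsection masses are in units of $m_b\simeq M$, which is also the scale of the tensor current. For loop momentum $g$, let $K=k+g$ and $D=g^2+2v\cdot g$. In the $\overline{\rm MS}$ convention define

$$I_j[N]=-i(4\pi)^2\int\frac{d^{4-2\varepsilon}g}{(2\pi)^{4-2\varepsilon}}\,\frac{N}{(g^2)^jK^2D}.$$

We use Feynman gauge and anticommuting $\gamma_5$. The external-leg factors cancel on normalizing to $f$, and the vertex correction to $\bar s\not\!v\gamma_5b$ vanishes. Projected on $(1+\not\!v)\gamma_5$, the four remaining diagrams contribute to $\delta_X$ as follows.

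| Diagram | $X=T$ | $X=L$ |
|---|---|---|
| Self-energy | $-1/\varepsilon+L_k-1$ | same |
| Photon vertex | $1/\varepsilon-L_k-1$ | same |
| Weak vertex | $2I_1[K^+]$ | $2I_1[K^+(1+g^-)]-2$ |
| Box | $\omega I_2[K^+(2g^-+4g^2)]$ | $\omega I_2[K^+(2g^--4g^-v\cdot g+2g^2)]$ |

Here $L_k=\ln(-x\omega)$. With $d=x-\omega$ and $q^2=\bar x(1-\omega)$, the numerators are reduced by

$$d\,g^-=K^2-\omega D-(1-\omega)g^2-x\omega,\qquad d\,K^+=x^2+xD-K^2+\bar xg^2 .$$

Feynman parameters give $I_1[1]=-\Phi/d$, with

$$\Phi=\frac{\mathcal L^2+\pi^2}2+\int_x^1\frac{d\xi}{\xi+x\omega/d}\,\ln\frac{\bar x\,\xi^2}{(\xi-x)(\xi+\omega\bar\xi)} .$$

Integration by parts gives

$$x\omega\,I_2[1]=1+\frac{1-q^2}{x\omega}\Big[\frac1{2\varepsilon}-L_k+\ln(1-q^2)\Big].$$

The other integrals are two-point functions. Writing $h=(1-q^2)\ln(1-q^2)/q^2$, we find

$$
\begin{aligned}
S_1&\equiv I_1[K^+]=-\frac{x^2\Phi}{d^2}+\frac{\bar xh-xL_k}d,\\
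S_2&\equiv2\omega I_2[K^+g^-]+\frac1\varepsilon=\frac2{d^2}\Big\{\frac{x\omega(x+\omega-2x\omega)}d\Phi+\big[x^2(1-\omega)+\bar x\omega^2\big]L_k-(x+\omega)q^2h\Big\},\\
S_3&\equiv2I_1[K^+g^-]-\frac1\varepsilon-2=\frac{2x^3\omega}{d^3}\Phi+\frac{2x^2[\omega L_k-(1-\omega)h]}{d^2}+\frac{x\omega L_k+(x-\bar x\omega)h}d ,
\end{aligned}\tag{19}
$$

together with $2I_2[K^+g^-D]=1/\varepsilon+1-L_k$. The poles cancel for $X=L$. For $X=T$ the remaining pole is removed by the renormalization of the current. Thus

$$\delta_T=-2+2(1+2\omega)S_1+S_2,\qquad\delta_L=-2+(1+\omega)(2S_1+S_3)+S_2+\omega(1+L_k).\tag{20}$$

For the contour integral we separate the logarithms. With $t=\omega/k^+$,

$$\delta_X=\alpha_X(t)(\mathcal L^2+\pi^2)+\beta_X(t)\,\mathcal L+\gamma_{0X}+\gamma_{1X}t+\dots,\tag{21}$$

where the omitted part is $O(t^2)$ and analytic for $|t|<1$. Putting $h_0=x\ln x/\bar x$,

$$
\begin{aligned}
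\alpha_T&=-\frac{1-2\bar xt-t^2}{(1-t)^3},&\beta_T&=-\frac{2t[1-3x+(1+x)t]}{(1-t)^2},\\
\alpha_L&=-\frac{1-2t-(1-x\bar x)t^2}{(1-t)^3},&\beta_L&=-\frac{t[2+(2-3x\bar x)t+x\bar xt^2]}{(1-t)^2},\\
\gamma_{0T}&=-2-2{\rm Li}_2(\bar x),&\gamma_{1T}&=-2(1+2x){\rm Li}_2(\bar x)+4\bar x-4x\ln x,\\
\gamma_{0L}&=\gamma_{0T}-h_0,&\gamma_{1L}&=-2{\rm Li}_2(\bar x)+4\bar x+(1-4x)h_0 .
\end{aligned}\tag{22}
$$

The apparent poles at $t=1$ cancel in the discontinuity of $\delta_X$, as they must. The two currents give the same result for $x\to0$, as heavy-quark spin symmetry requires.

The smaller coefficient $\delta_X'$ is taken at leading power in $1/k^+$ and $1/m_b$, neglecting $O(\alpha_sm_s)$. In that limit $G_X$ factorizes into a hard coefficient [6], a jet function [23], and the distribution amplitude $\phi_+$, whose short-distance expansion is given in Eq. (3.18) of Ref. [15]. Put $\sigma=-\omega$, $L_h=\ln(k^+/\mu)$, $L_s=\ln(\sigma/\mu)$ and $L_J=L_h+L_s$. Expanded for large $\sigma$, these results are

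$$
\begin{aligned}
\text{hard}&=1+a\big[-2L_h^2+2L_h+\gamma_{0X}-2-\tfrac{\pi^2}{12}\big],\\
\text{jet}&=1+a\big[L_J^2-2L_J+2-\tfrac{\pi^2}6+(3L_J-\tfrac52)\,\omega'/\sigma\big],\\
\int\frac{d\omega'\phi_+(\omega')}{\omega'+\sigma}&=\frac{1-a(2L_s^2-2L_s+\frac{3\pi^2}4)}\sigma-\frac{\bar\omega\,[1-a(2L_s^2-8L_s+\frac74+\frac{3\pi^2}4)]}{\sigma^2}.
\end{aligned}
$$

The scale $\mu$ cancels in the product. The $1/\sigma$ term gives $\gamma_{0X}-\mathcal L^2-\pi^2$. This agrees with Eq. (21) at $t\to0$, including the constant, and so checks Eq. (20). The $1/\sigma^2$ term gives

$$\delta_X'=\gamma_{0X}+\tfrac34-\mathcal L^2-\pi^2-3\mathcal L .\tag{23}$$

### C. The contour integral

Let $\theta=\Omega/k^+$ and $\mathcal L_0=-\ln\theta$. Denote the averages of $u^j(\mathcal L^2+\pi^2)$ and $u^j\mathcal L$ over the circle by $E_j$ and $E_j'$. They are

$$E_0=\mathcal L_0^2+\frac{2\pi^2}3,\qquad E_0'=\mathcal L_0,\qquad E_j=-\frac{2\mathcal L_0}j-\frac2{j^2},\qquad E_j'=-\frac1j\quad(j\ne0).$$

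Then $\mathcal C_X=fM(A+cB)$, where, suppressing the index $X$,

$$
\begin{aligned}
A&=\frac{Z_0}\Omega+a\Big[\frac{\delta_A}\Omega-\frac{\bar\omega}{\Omega^2}\mathcal L_0\Big],\\
B&=\frac{Z_0}\Omega-\frac{Z_1}{\Omega^2}+a\Big[\frac{\delta_B}\Omega+\frac{\bar\omega}{\Omega^2}\Big(\mathcal L_0^2+\mathcal L_0+\frac{2\pi^2}3-\frac74-\gamma_0\Big)\Big].
\end{aligned}\tag{24}
$$

In terms of the Taylor coefficients $\alpha_n$ and $\beta_n$ of the functions in Eq. (22),

$$
\begin{aligned}
\delta_A&=\gamma_0-\theta\gamma_1+\textstyle\sum_{n\ge0}\theta^n\big[\alpha_n(E_n-E_{n-1})+\beta_n(E_n'-E_{n-1}')\big],\\
\delta_B&=\gamma_0+\textstyle\sum_{n\ge0}\theta^n\big[\alpha_n(E_n-E_{n+1})+\beta_n(E_n'-E_{n+1}')\big].
\end{aligned}\tag{25}
$$

## V. Differential decay rate

For light leptons, the structure-dependent rate of Ref. [2] can be written as

$$\frac{d\Gamma_{\rm SD}}{dx}=\frac83N_t\,x^3\bar x\Big[C_{10}^2(F_L^2+F_R^2)+|\mathcal V_L|^2+|\mathcal V_R|^2\Big],\qquad N_t=\frac{G_F^2\alpha_{\rm em}^3M^5|\lambda_t|^2}{2^{10}\pi^4}.\tag{26}$$

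The amplitudes $\mathcal V_{L,R}$ multiply the vector lepton current. They contain $C_9$, $C_7$ and all long-distance effects, since these reach the leptons through a photon. Every term in Eq. (26) is nonnegative. A lower bound on $F_L$ therefore gives a lower bound on the rate for arbitrary charm-loop and resonance contributions.

The electron mode below the muon threshold is dominated by the photon pole of the dipole operator. At $q^2=0$ the diagrams with the real photon emitted from a quark and from the operator are equal. Keeping only this pole,

$$\Delta\Gamma[4m_e^2,4m_\mu^2]=\frac{128}3N_t\,\frac{\tilde m_b^2}{M^2}\,(C_7^{\rm eff})^2F_T^2(0)\Big[\ln\frac{4m_\mu^2}{m_e^2}-\frac53\Big],\tag{27}$$

where $\tilde m_b$ is the quark mass in the dipole operator.

## VI. Numerical results

We use $M=5.367$, $f=0.2303$, $m_\phi=1.0195$, $m_b=4.8$ (pole mass) and $m_s=0.1$, all in GeV, and $\alpha_s=0.30$. In the same units, Eq. (16) gives through order $1/k^+$

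$$Z_{0L}=1+\frac{0.11}{k^+},\quad Z_{1L}=0.681+\frac{0.24}{k^+},\quad Z_{0T}=1.095+\frac{0.10}{k^+},\quad Z_{1T}=0.752+\frac{0.25}{k^+}.$$

The $B_s\to\phi$ form factors are rounded values from the combined sum-rule and lattice fit of Ref. [24]. Table I lists the intermediate quantities needed to reproduce the bounds.

**Table I.** Ingredients of Eq. (7), in powers of GeV. The rows labeled by $c$ give $\bar G_X\pm\sqrt{N_\gamma N_B}$.

| | $x=1$ | $0.85$ | $0.7$ | $0.4$ |
|---|---|---|---|---|
| $V,\ A_1$ | 0.36, 0.29 | 0.46, 0.32 | 0.61, 0.36 | 1.22, 0.51 |
| $T_1,\ T_2$ | 0.30, 0.30 | 0.38, 0.33 | 0.50, 0.37 | 0.95, 0.50 |
| $\eta_X$ | 0.87 | 0.89 | 0.92 | 1.01 |
| $10^3N_\gamma$ ($c=1,\ 5/2$) | 11.4, 5.1 | 9.3, 3.8 | 7.3, 2.8 | 2.4, 2.3 |
| **$X=L$** | | | | |
| $H,\ N_B$ | 3.42, 45.9 | 3.72, 35.1 | 4.08, 23.7 | 4.96, 21.5 |
| $-\delta_A,\ -\delta_B$ | 3.87, 11.23 | 3.69, 10.83 | 3.46, 10.36 | 2.59, 9.07 |
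| $A,\ B$ | 0.443, 0.195 | 0.449, 0.201 | 0.456, 0.208 | 0.484, 0.228 |
| $G^b$ | −0.014 | −0.016 | −0.020 | −0.034 |
| $c=1$ | 1.40 ± 0.72 | 1.44 ± 0.57 | 1.48 ± 0.42 | 1.48 ± 0.23 |
| $c=5/2$ | 1.66 ± 0.48 | 1.69 ± 0.37 | 1.70 ± 0.26 | 1.60 ± 0.22 |
| **$X=T$** | | | | |
| $H,\ N_B$ | 3.22, 47.2 | 3.50, 36.7 | 3.85, 25.5 | 4.58, 25.1 |
| $-\delta_A,\ -\delta_B$ | 1.34, 11.06 | 1.50, 10.67 | 1.66, 10.21 | 1.88, 8.95 |
| $A,\ B$ | 0.530, 0.232 | 0.530, 0.237 | 0.531, 0.242 | 0.541, 0.259 |
| $G^b$ | 0.257 | 0.254 | 0.251 | 0.234 |
| $c=1$ | 1.78 ± 0.73 | 1.81 ± 0.58 | 1.84 ± 0.43 | 1.81 ± 0.25 |
| $c=5/2$ | 2.12 ± 0.49 | 2.14 ± 0.37 | 2.14 ± 0.27 | 2.01 ± 0.24 |

We take the upper bounds from $c=1$ and the lower bounds from $c=5/2$. The inequality is exact, but its ingredients are known with finite accuracy, so each end point has an uncertainty. We combine the following estimates in quadrature:

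- **20% of $\mathcal C_X$.** The one-loop correction lowers $\mathcal C_X$ by 13–30%. Varying $\alpha_s$ by a quarter changes it by up to 11%, and varying $m_b$ by 0.1 GeV by up to 9%. We allow another 10% for dimension-five operators and the omitted $\alpha_s\bar\Lambda/k^+$ terms, and round the total up.
- **15% of $\sqrt{N_\gamma N_B}$**, for the lattice moments and the corrections to Eq. (15).
- **10% of $H_X$ and 30% of $G_X^b$.**

The results are given in Table II.

**Table II.** Bounds on the form factors. Parentheses give the uncertainty of each end point.

| $q^2$ (GeV$^2$) | 0 | 4.3 | 8.6 | 17.3 |
|---|---|---|---|---|
| $F_L\ge$ | 0.073(16) | 0.096(18) | 0.128(23) | 0.214(42) |
| $F_L\le$ | 0.132(12) | 0.147(14) | 0.168(16) | 0.265(28) |
| $F_T\ge$ | 0.101(19) | 0.129(22) | 0.166(27) | 0.275(48) |
| $F_T\le$ | 0.156(15) | 0.175(17) | 0.202(19) | 0.319(34) |
| $F_L\le$, no $B_s\to\phi$ input | 0.147 | 0.160 | 0.176 | 0.276 |
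| $F_T\le$, no $B_s\to\phi$ input | 0.174 | 0.190 | 0.212 | 0.334 |
| $F_L$ of Ref. [2] | 0.102 | 0.111 | 0.124 | 0.170 |

Removing all $B_s\to\phi$ input raises the upper bounds by only 4–12%. The resulting bounds are independent of light-cone sum rules.

The last column overlaps with the lattice calculation, whose $B_s\to\gamma$ results were not used as input. Reference [4] finds $F_L\simeq0.24$ and $F_T\simeq0.26$ there. The first value lies inside our interval. The second lies just below it, well within the uncertainty of the end point. This is the least favorable point for the expansion of Sec. IV.

The quark-model values $F_L(0)=0.102$ and $F_T(0)=0.135$ of Ref. [2] lie near the centers of our intervals. At larger $q^2$ that model rises more slowly than our bounds. Its $F_L$ reaches the lower end point near 8.6 GeV$^2$ and is one uncertainty below it at 17.3 GeV$^2$.

In QCD factorization, the range of $\lambda_{B_s}$ in Ref. [7] alone changes the leading term by $^{+52}_{-26}\%$. The soft correction and the shape of $\phi_+$ add further uncertainty. For $q^2\le8.6$ GeV$^2$ our intervals have half-widths of 10–29%, and their upper ends are known to about 10%. To make the comparison concrete, write $F_L=fM/(3k^+\lambda_{\rm eff})$. At $q^2=8.6$ GeV$^2$ we obtain

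$$\lambda_{\rm eff}\ge0.65(6)\ {\rm GeV}.\tag{28}$$

If $\lambda_{B_s}=0.44$ GeV, radiative and power corrections must therefore reduce the tree-level factorization result by at least about a third. If $\lambda_{B_s}=0.29$ GeV, they must reduce it by more than half.

For the branching fractions we adopt the couplings of Ref. [2]: $\alpha_{\rm em}=1/128.94$, $|\lambda_t|=0.040$, $C_{10}=-4.3085$, $C_7^{\rm eff}=-0.2923$ and $\tilde m_b=4.68$ GeV. With $\tau_{B_s}=1.52$ ps, they give $\tau_{B_s}N_t=1.05\times10^{-8}$.

In the LHCb bin $2.89<q^2<8.29$ GeV$^2$, we interpolate the slowly varying bounds on $xF_L$. The $C_{10}^2F_L^2$ term then contributes between $1.1(4)\times10^{-10}$ and $2.2(4)\times10^{-10}$. Hence, for $\ell=e,\mu$,

$$\Delta\mathcal B_{\rm SD}[2.89,\,8.29\ {\rm GeV}^2]\ge1.1(4)\times10^{-10},\tag{29}$$

whatever the long-distance contributions. In the photon-pole approximation, Eq. (27) gives

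$$3.1(1.1)\times10^{-9}\le\Delta\mathcal B(B_s\to e^+e^-\gamma)[4m_e^2,4m_\mu^2]\le7.4(1.4)\times10^{-9}.\tag{30}$$

The model predictions $5.76\times10^{-9}$ [2] and $4.67\times10^{-9}$ [3] both lie in this range.

## VII. Summary and conclusions

We have derived an inequality, Eq. (7), that bounds the dominant $B_s\to\gamma$ form factors from both sides. It replaces the model-dependent part of earlier large-recoil calculations by a remainder limited by the strange vacuum polarization and an inclusive sum rule. We have evaluated it with one-loop coefficients and found agreement with lattice QCD where the two methods overlap. Our bounds for $q^2\le8.6$ GeV$^2$ and the lattice results above 17.3 GeV$^2$ together cover nearly all of the spectrum outside the charmonium window.

The limitations are as follows. The inequality follows from causality and positivity, but its numerical evaluation relies on the operator product expansion, whose truncation errors are estimates. The intervals are not narrower than the nominal errors of quark models or light-cone sum rules; the gain is that they do not rest on the hadronic assumptions of those methods. We have not bounded the power-suppressed helicity form factors, the amplitude with a timelike photon emitted from the $s$ quark, or the charm loop. Equation (29) is therefore a lower limit on the rate and not a full prediction.

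Higher-order corrections to $\mathcal C_X$ would reduce the largest uncertainty of the end points. The same construction applies to $B_d\to\ell^+\ell^-\gamma$ and $B^-\to\ell^-\bar\nu\gamma$.
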